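\documentclass{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the existence of accumulation profiles\\ in a thin-film flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $(H'''+\xi^{2}+a)H^{3}=1$ governs the height of a steady thin film near a
point where liquid accumulates. Cuesta and Vel\'azquez showed that for every real $a$ it
has a solution with $H\sim|\xi|^{-2/3}$ at both ends of the line. Their proof uses
invariant manifolds and a detailed description of large oscillations. We give a short
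and elementary proof that needs neither. We subtract an explicit profile from $H$ and
multiply the equation by the difference. This yields a single integral estimate, from
which existence, positivity and the behaviour at infinity all follow. In an appendix we
show that the solution is unique.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is concerned with the equation
\begin{equation}\label{eq:H}
\left(\frac{d^{3}H}{d\xi^{3}}+\xi^{2}+a\right)H^{3}=1\,,\quad \xi\in\R\,,
\end{equation}
where $a$ is a real parameter, together with the matching condition
\begin{equation}\label{eq:match}
|\xi|^{\frac23}H(\xi)\to1\quad\mbox{as}\quad|\xi|\to\infty\,.
\end{equation}
The problem was derived by Cuesta and Vel\'azquez \cite{CV1,CV2} for a thin viscous film
flowing steadily over a curved substrate. Gravity and the capillary force due to the
substrate combine into a driving term $Q$, and to leading order the height of the film is
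proportional to $Q^{-1/3}$. Near a non-degenerate minimum of $Q$ with value close to zero
the liquid piles up, and the variations of the height contribute to the capillary force as
well. Equation (\ref{eq:H}) describes this layer, with $\xi^{2}+a$ the rescaled driving
term, and (\ref{eq:match}) joins the layer to the rest of the film.

We give a new proof of the following result, which is the main theorem of \cite{CV3}.

\begin{theorem}\label{Main}
Let $a\in\R$ be arbitrary. Then (\ref{eq:H})--(\ref{eq:match}) has a positive solution
$H\in C^{\infty}(\R)$. This solution also satisfies
\begin{equation}\label{eq:der}
H'(\xi)=o\big(|\xi|^{\frac29}\big)\,,\quad H''(\xi)=o\big(|\xi|^{\frac{10}{9}}\big)
\quad\mbox{as}\quad|\xi|\to\infty\,.
\end{equation}
\end{theorem}

The estimates (\ref{eq:der}) are included in order to recover the heteroclinic orbit
constructed in \cite{CV3}, see Remark~\ref{rem:het}.

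The only earlier proof that we know of is the one in \cite{CV3}. There (\ref{eq:H}) is
written as an autonomous system in four dimensions, and one shoots backwards from a
centre-stable manifold at $\xi=+\infty$. The hard step is to exclude that the selected
orbit oscillates with unbounded amplitude as $\xi\to-\infty$. This is done by matching
polynomial arcs across thin bouncing regions, and it builds on the study of
$(\Phi'''+1)\Phi^{3}=1$ in \cite{CV1}.

Let us outline our argument. We first choose a positive function $G$ that satisfies
(\ref{eq:match}) and for which $f=G'''+\xi^{2}+a$ is positive everywhere. This is the only
point at which negative values of $a$ need any care. For $w=H-G$, equation (\ref{eq:H})
reads
\begin{equation}\label{eq:w}
w'''=(G+w)^{-3}-f\,.
\end{equation}
Since $H\mapsto H^{-3}$ is decreasing, the product $ww'''$ can be positive only where $H$
lies between $G$ and $f^{-1/3}$. These two functions are very close for large $|\xi|$, so
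the positive part of $ww'''$ is bounded by a fixed integrable function. On the other hand,
the identity
\begin{equation}\label{eq:id}
ww'''=\Big(ww''-\frac12(w')^{2}\Big)'
\end{equation}
shows that $ww'''$ has a non-negative integral on a bounded interval, under suitable
boundary conditions. The negative part is therefore controlled by the positive part, and
\begin{equation}\label{eq:key}
\int|ww'''|\,d\xi\leq C
\end{equation}
with $C$ independent of the interval. The rest of the proof consists of applying one
compactness lemma twice: first to let the interval grow to $\R$, and then, after
rescaling, to deduce (\ref{eq:match}) and (\ref{eq:der}) from (\ref{eq:key}). Apart from
calculus, we use only the Arzel\`a--Ascoli theorem and the basic theory of ODEs with a
globally Lipschitz right-hand side.

Section~\ref{sec:pre} contains the construction of $G$ and the compactness lemma. In
Section~\ref{sec:shoot} we obtain a solution of (\ref{eq:w}) on $\R$ that satisfies
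(\ref{eq:key}), and in Section~\ref{sec:far} we complete the proof of Theorem~\ref{Main}.
Appendix~\ref{sec:unique}, on which that proof does not depend, shows that the solution is
unique, a statement not contained in \cite{CV3}.

We close with the origin of the ingredients, although no result from the works cited is
assumed below. The far-field scaling of Section~\ref{sec:far} is that of \cite{CV3}.
Identity (\ref{eq:id}) is classical for linear third order equations, see e.g.\
\cite{Lazer}, and sign arguments of this kind are familiar from uniqueness proofs for
thin-film profiles, cf.\ \cite{BP,BPW}. The one-sided bound on $ww'''$ is an instance of
the condition used by Brezis and Haraux \cite{BH} to study the range of a sum of monotone
operators. Deducing positivity from a modulus of continuity and the integrability of a
negative power of the height is an argument of Bernis and Friedman \cite{BF}.

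\section{Preliminaries}\label{sec:pre}

Throughout, $a\in\R$ is fixed, and $C$ denotes positive constants that may change from
line to line.

\subsection{A reference profile}

\begin{lemma}\label{lem:G}
There is a positive function $G\in C^{\infty}(\R)$, equal to $(1+\xi^{2})^{-1/3}$ for large
$|\xi|$, such that $f:=G'''+\xi^{2}+a$ is positive on $\R$. Moreover,
\begin{equation}\label{eq:M}
M:=\int_{\R}\big|f^{-\frac13}-G\big|\,\big|G^{-3}-f\big|\,d\xi<\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_{0}(\xi)=(1+\xi^{2})^{-1/3}$, and fix a smooth compactly supported function
$b\geq0$ with $b(t)=2+t^{3}$ for $|t|\leq1$. For $L>0$ set
\[
G(\xi)=G_{0}(\xi)+L^{4}\,b(\xi/L)\,,\quad\mbox{so that}\quad
f(\xi)=\xi^{2}+L\,b'''(\xi/L)+a+G_{0}'''(\xi)\,.
\]
With $A=|a|+\sup|G_{0}'''|$ and $B=\sup|b'''|$ we have $f\geq6L-A$ for $|\xi|\leq L$, and
$f\geq L^{2}-BL-A$ for $|\xi|\geq L$. We fix $L$ so large that both bounds are positive.

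As $|\xi|\to\infty$, both $f$ and $G^{-3}$ equal $\xi^{2}+O(1)$. Hence $G^{-3}-f=O(1)$, and
the mean value theorem for $t\mapsto t^{-1/3}$ gives $f^{-1/3}-G=O(|\xi|^{-8/3})$. This
proves (\ref{eq:M}).
\end{proof}

From now on $G$, $f$ and $M$ are those of Lemma~\ref{lem:G}.

\subsection{A compactness lemma}

If $I$ is a compact interval of positive length, then
\begin{equation}\label{eq:interp}
\|u\|_{C^{2}(I)}\leq C_{I}\int_{I}\big(|u|+|u'''|\big)\,d\xi
\quad\mbox{for all}\quad u\in C^{3}(I)\,.
\end{equation}
Indeed, let $P$ be the second order Taylor polynomial of $u$ at an endpoint of $I$.
Integration gives $\|u-P\|_{C^{2}}\leq C\|u'''\|_{L^{1}}$. Since all norms on the
polynomials of degree at most two are equivalent, also
$\|P\|_{C^{2}}\leq C\|P\|_{L^{1}}\leq C(\|u\|_{L^{1}}+\|u'''\|_{L^{1}})$.

To remove the singularity of (\ref{eq:w}) we use, for $\varepsilon>0$, the function
\[
g_{\varepsilon}(u)=\big(\max\{u,\varepsilon\}\big)^{-3}\,,\quad u\in\R\,,
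\]
which is positive, bounded, Lipschitz continuous and non-increasing.

\begin{lemma}\label{lem:comp}
Let $I$ be as above, let $\varepsilon_{n}\to0^{+}$, and let $G_{n},f_{n}\in C(I)$ converge
uniformly to positive functions $G_{*},f_{*}\in C^{1}(I)$. Suppose that
$w_{n}\in C^{3}(I)$ satisfy
\[
w_{n}'''=g_{\varepsilon_{n}}(G_{n}+w_{n})-f_{n}\quad\mbox{and}\quad
\sup_{n}\int_{I}|w_{n}w_{n}'''|\,d\xi<\infty\,.
\]
Then a subsequence converges in $C^{3}(I)$ to a function $w_{*}$ such that
$G_{*}+w_{*}>0$ and $w_{*}'''=(G_{*}+w_{*})^{-3}-f_{*}$ on $I$.
\end{lemma}

\begin{proof}
Write $H_{n}=G_{n}+w_{n}$. After discarding finitely many terms, there is a
$\delta\in(0,1/2)$ such that $\varepsilon_{n}\leq\delta$ and $G_{n}$, $f_{n}$ take values
in $[2\delta,1/(2\delta)]$ for all $n$. At each point of $I$ one of the following holds:
\begin{itemize}
\item $H_{n}<\delta$. Then $g_{\varepsilon_{n}}(H_{n})\geq1/\delta$, and we have
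$w_{n}\leq-\delta$ and $w_{n}'''\geq\delta$.
\item $H_{n}>1/\delta$. Then $g_{\varepsilon_{n}}(H_{n})\leq\delta$, and we have
$w_{n}\geq\delta$ and $w_{n}'''\leq-\delta$.
\item $\delta\leq H_{n}\leq1/\delta$. Then $|w_{n}|\leq\delta^{-3}$ and
$|w_{n}'''|\leq\delta^{-3}$.
\end{itemize}
In all three cases
\[
|w_{n}|+|w_{n}'''|\leq2\delta^{-3}+2\delta^{-1}|w_{n}w_{n}'''|\,.
\]
Thus $w_{n}$ and $w_{n}'''$ are bounded in $L^{1}(I)$. By (\ref{eq:interp}) and the
Arzel\`a--Ascoli theorem we may pass to a subsequence that converges in $C^{1}(I)$ to some
$w_{*}$. Then $H_{n}\to H_{*}:=G_{*}+w_{*}\in C^{1}(I)$ uniformly.

We next show that $H_{*}>0$. For any $\eta>0$ we have $g_{\eta}\leq g_{\varepsilon_{n}}$
for large $n$, and therefore
\[
\int_{I}g_{\eta}(H_{*})\,d\xi=\lim_{n\to\infty}\int_{I}g_{\eta}(H_{n})\,d\xi
\leq\sup_{n}\int_{I}(w_{n}'''+f_{n})\,d\xi<\infty\,,
\]
where the bound does not depend on $\eta$. Suppose that $H_{*}\leq0$ at some point. Since
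$H_{*}$ is Lipschitz, there is a $c>0$ such that, for all small $\eta$, $H_{*}\leq\eta$ on
a subinterval of length $c\eta$. The left-hand side is then at least $c\eta^{-2}$, which
is impossible as $\eta\to0$.

Hence $\min_{I}H_{*}>0$. For large $n$ it follows that $w_{n}'''=H_{n}^{-3}-f_{n}$, and
this converges uniformly to $H_{*}^{-3}-f_{*}$. Applying (\ref{eq:interp}) to
$w_{n}-w_{k}$ we see that the subsequence converges in $C^{3}(I)$.
\end{proof}

\section{Shooting argument}\label{sec:shoot}

The goal of this section is to solve (\ref{eq:w}) on the whole line, keeping the estimate
(\ref{eq:key}).

\begin{proposition}\label{prop:exist}
Equation (\ref{eq:w}) has a solution $w\in C^{3}(\R)$ with $G+w>0$ and
\begin{equation}\label{eq:est}
\int_{\R}|ww'''|\,d\xi\leq2M\,.
\end{equation}
\end{proposition}

We first treat a truncated equation on $[-n,n]$. For each integer $n\geq1$ fix
$\varepsilon_{n}\in(0,1/n)$ smaller than the minima of $G$ and of $f^{-1/3}$ on this
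interval.

\begin{lemma}\label{lem:shoot}
For every $n\geq1$ there exists $w_{n}\in C^{3}([-n,n])$ such that
\begin{equation}\label{eq:trunc}
w_{n}'''=g_{\varepsilon_{n}}(G+w_{n})-f\quad\mbox{and}\quad
\int_{-n}^{n}|w_{n}w_{n}'''|\,d\xi\leq2M\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ and write $g=g_{\varepsilon_{n}}$. For $\nu\in\R$ consider the initial value problem
\[
w'''=g(G+w)-f\,,\quad w(n)=w'(n)=0\,,\quad w''(n)=\nu\,.
\]
For $\xi\in[-n,n]$ the right-hand side is bounded and globally Lipschitz in $w$. The
solution therefore exists on $[-n,n]$ and depends continuously on $\nu$, and by Taylor's
formula $w(-n)-2n^{2}\nu$ is bounded uniformly in $\nu$. By the intermediate value theorem
we can choose $\nu$ so that $w(-n)=0$. For this solution (\ref{eq:id}) gives
\begin{equation}\label{eq:sign}
\int_{-n}^{n}ww'''\,d\xi=\frac12\,(w'(-n))^{2}\geq0\,.
\end{equation}

Now let $H=G+w$ and $K=f^{-1/3}$. By the choice of $\varepsilon_{n}$ we have $g(K)=f$ and
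$g(G)=G^{-3}$. In particular,
\[
ww'''=(H-G)\big(g(H)-g(K)\big)\,.
\]
As $g$ is non-increasing, this product is non-positive if $H\geq\max\{G,K\}$ or if
$H\leq\min\{G,K\}$. If $H$ lies between $G$ and $K$, then $|H-G|\leq|K-G|$ and
$|g(H)-g(K)|\leq|g(G)-g(K)|$. Thus the positive part $(ww''')_{+}$ is bounded by the
integrand in (\ref{eq:M}). Together with (\ref{eq:sign}) this yields
\[
\int_{-n}^{n}|ww'''|\,d\xi=2\int_{-n}^{n}(ww''')_{+}\,d\xi-\int_{-n}^{n}ww'''\,d\xi\leq2M\,,
\]
and we take $w_{n}=w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For each integer $R\geq1$, the functions $w_{n}$ of Lemma~\ref{lem:shoot} with $n\geq R$
satisfy the hypotheses of Lemma~\ref{lem:comp} on $[-R,R]$, with $G_{n}=G$ and $f_{n}=f$.
A diagonal subsequence therefore converges in $C^{3}([-R,R])$, for every $R$, to a
solution $w$ of (\ref{eq:w}) with $G+w>0$. By (\ref{eq:trunc}) we have
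$\int_{-R}^{R}|ww'''|\,d\xi\leq2M$ for every $R$, which is (\ref{eq:est}).
\end{proof}

\section{Convergence to the far-field profile}\label{sec:far}

It remains to read off the behaviour at infinity from (\ref{eq:est}).
\medskip

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $w$ be given by Proposition~\ref{prop:exist}. Then $H=G+w$ is a positive solution of
(\ref{eq:H}), and it is smooth because of the equation.

Take any sequence $x_{n}\neq0$ with $|x_{n}|\to\infty$. For $s\in[0,1]$ put
$\xi=x_{n}+|x_{n}|^{-8/9}s$ and
\[
u_{n}(s)=|x_{n}|^{\frac23}w(\xi)\,,\quad G_{n}(s)=|x_{n}|^{\frac23}G(\xi)\,,\quad
f_{n}(s)=|x_{n}|^{-2}f(\xi)\,.
\]
By Lemma~\ref{lem:G}, $G_{n}\to1$ and $f_{n}\to1$ uniformly on $[0,1]$. Since
$u_{n}'''(s)=|x_{n}|^{-2}w'''(\xi)$, we obtain from (\ref{eq:w}) and (\ref{eq:est}) that
\begin{equation}\label{eq:scaled}
u_{n}'''=(G_{n}+u_{n})^{-3}-f_{n}\,,\quad
\int_{0}^{1}|u_{n}u_{n}'''|\,ds\leq2M|x_{n}|^{\frac23-2+\frac89}=2M|x_{n}|^{-\frac49}\to0\,.
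\end{equation}
We can thus apply Lemma~\ref{lem:comp} to $u_{n}$, with any $\varepsilon_{n}\to0^{+}$ such
that $\varepsilon_{n}\leq\min_{[0,1]}(G_{n}+u_{n})$. A subsequence converges in
$C^{3}([0,1])$ to a function $u>-1$ with $u'''=(1+u)^{-3}-1$. By (\ref{eq:scaled}),
\[
u\,\big((1+u)^{-3}-1\big)=uu'''=0\quad\mbox{on}\quad[0,1]\,,
\]
and this forces $u\equiv0$. In particular $u_{n}(0)$, $u_{n}'(0)$ and $u_{n}''(0)$ tend to
zero along the subsequence. As the sequence $x_{n}$ was arbitrary, we conclude that
\[
|x|^{\frac23-\frac{8k}{9}}\,w^{(k)}(x)\to0\quad\mbox{as}\quad|x|\to\infty\,,\quad k=0,1,2\,.
\]
Since $H=(1+\xi^{2})^{-1/3}+w$ for large $|\xi|$, this proves (\ref{eq:match}) and
(\ref{eq:der}).
\end{proof}

\begin{remark}\label{rem:het}
With $\rho=(1+\xi^{2})^{1/2}$, the variables used in \cite{CV3} are $\Phi=\rho^{2/3}H$,
$d\tau=\rho^{8/9}d\xi$ and $\theta=\arctan\xi$. The chain rule gives
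\[
\frac{d\Phi}{d\tau}=\rho^{-\frac29}H'+O(\rho^{-\frac{11}{9}})H\,,\quad
\frac{d^{2}\Phi}{d\tau^{2}}=\rho^{-\frac{10}{9}}H''+O(\rho^{-\frac{19}{9}})H'
+O(\rho^{-\frac{28}{9}})H\,.
\]
By (\ref{eq:match}) and (\ref{eq:der}), $(\Phi,d\Phi/d\tau,d^{2}\Phi/d\tau^{2},\theta)$
tends to $(1,0,0,\pm\pi/2)$ as $\tau\to\pm\infty$. Hence Theorem~\ref{Main} also contains
the formulation of the result as a heteroclinic connection (Theorem~2.3 in the arXiv
version of \cite{CV3}).
\end{remark}

\section*{Appendix}
\appendix
\section{Uniqueness of the solution of (\ref{eq:H})--(\ref{eq:match})}\label{sec:unique}

Identity (\ref{eq:id}) can also be applied to the difference of two solutions.

\begin{theorem}\label{thm:unique}
For each $a\in\R$, problem (\ref{eq:H})--(\ref{eq:match}) has only one solution in
$C^{3}(\R)$.
\end{theorem}

\begin{proof}
Let $H_{1}$ and $H_{2}$ be solutions. They do not vanish, by (\ref{eq:H}), so they are
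positive, by (\ref{eq:match}). The difference $v=H_{1}-H_{2}$ satisfies
\[
v'''=-pv\,,\quad p=\frac{H_{1}^{2}+H_{1}H_{2}+H_{2}^{2}}{H_{1}^{3}H_{2}^{3}}>0\,,
\]
and (\ref{eq:match}) gives $p\sim3|\xi|^{8/3}$ and $pv^{2}=O(|\xi|^{4/3})$ as
$|\xi|\to\infty$. By (\ref{eq:id}), the function $E=vv''-(v')^{2}/2$ satisfies
$E'=-pv^{2}\leq0$. It suffices to show that both limits of $E$ at $\pm\infty$ are zero,
for then $E\equiv0$ and hence $v\equiv0$.

Let $|x|$ be large, $\ell=|x|^{-8/9}\leq1$ and $V(s)=v(x+\ell s)$ for $s\in[0,1]$. Then
$V'''=-qV$, where $q(s)=\ell^{3}p(x+\ell s)\in[1,4]$. From (\ref{eq:interp}) and the
Cauchy--Schwarz inequality we get
\[
\ell^{2}|E(x)|\leq C\|V\|_{C^{2}([0,1])}^{2}\leq C\int_{0}^{1}qV^{2}\,ds
=C\ell^{2}\int_{x}^{x+\ell}pv^{2}\,d\xi\,,
\]
with $C$ independent of $x$. This has two consequences for large $|x|$, say for
$|x|\geq k_{0}$:
\[
|E(x)|\leq C|x|^{\frac43-\frac89}=C|x|^{\frac49}\quad\mbox{and}\quad
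|E(x)|\leq C\big(E(x)-E(x+1)\big)\,.
\]
Summing the second inequality over integers, and then using the first one, we find
\[
\sum_{k_{0}\leq|k|\leq N}|E(k)|\leq C\big(E(-N)-E(N+1)\big)\leq CN^{\frac49}\,.
\]
If one of the limits of the monotone function $E$ were non-zero, finite or not, the
left-hand side would grow at least linearly in $N$. Hence both limits vanish.
\end{proof}

\end{document}
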